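\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,tikz}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}[section]

\def\Z{\mathbb{Z}}
\def\A{\mathcal{A}}

\begin{document}

\title{Fox colourings with the fewest colours\\
and groups defined on partial latin squares}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For an odd prime $p$ and a $p$-colourable knot $K$, let $C_p(K)$ be the
least number of colours in a non-trivial Fox $p$-colouring of any
diagram of $K$. We show that $C_p(K)=\lfloor\log_2p\rfloor+2$ for every
$p$ and every $K$. The lower bound is due to Nakamura, Nakanishi and
Satoh, and equality was known for $p\le19$.

The crossings of a coloured diagram determine a partial latin square,
which we read as a presentation of an abelian group. For each odd
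$n\ge3$ we give such a presentation of $\Z_n$ with
$\lceil\log_2n\rceil$ relations. We then show that every link with an
effective $n$-colouring has a coloured diagram whose crossings use only
these relations. When the determinant of the link is non-zero, this
minimises both the number of colours and the number of types of
crossing. As a corollary, we determine $C_p(L)$ for all links $L$.
\end{abstract}

\section{Introduction}\label{s:intro}

This paper applies partial latin squares, and the abelian groups that
they present, to an extremal problem about knot diagrams.

A Fox $p$-colouring \cite{Fox} labels the arcs of a diagram with
residues modulo $p$, so that at each crossing the upper label is the
average of the two lower labels. Whether a non-constant colouring exists
depends only on the knot, but the number of residues that it uses
depends on the diagram. Harary and Kauffman \cite{HK} introduced the
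least such number over all diagrams of a knot $K$, which we denote by
$C_p(K)$. It is hard to compute from its definition, even for the torus
knots $T(2,p)$ studied in \cite{KL}.

Nakamura, Nakanishi and Satoh \cite{NNS1} proved that
$C_p(K)\ge\lfloor\log_2p\rfloor+2$ for odd primes $p$, and Ichihara and
Matsudo \cite{IM1} extended the bound to links with non-zero
determinant. It has been an open problem whether equality always holds,
and progress has come one prime at a time. The case $p=3$ is trivial.
Equality was established for $p=5$ by Satoh \cite{Sat}, for $p=7$ by
Oshiro \cite{Osh}, for $p=11$ in \cite{NNS3}, for $p=13$ in
\cite{BL,EK}, for $p=17$ in \cite{AEL} and for $p=19$ in \cite{HZ}. The
composite modulus $9$ was treated in \cite{NNS2}. These proofs remove
the unwanted colours in turn, by case analyses specific to the modulus.
The best upper bound that we know of for arbitrary $K$ and large $p$ is
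$C_p(K)\le p-3$, due to Lopes \cite{Lop}. We settle the problem:

\begin{theorem}\label{t:knots}
If $p$ is an odd prime and $K$ is a $p$-colourable knot, then
$C_p(K)=\lfloor\log_2p\rfloor+2$.
\end{theorem}

Our treatment of the lower bound resembles the approach of Cavenagh and Wanless \cite{CW} to
spherical latin trades, which has antecedents in the work of Dr\'apal
and Kepka \cite{DK}. They treat the triples of a partial latin square as
relations in an abelian group, and find the order of that group from a
sparse square matrix. We do the same with the triples of colours that
meet at the crossings of a diagram. This shows that a colouring can only
meet the lower bound if its triples present exactly the cyclic group of
colours. In \S\ref{s:embed} we write down such a presentation $P_n$ for
each odd modulus $n$, on a set $S_n$ of colours. Our main result is that
this one presentation serves for all links.

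\begin{theorem}\label{t:main}
Let $n\ge3$ be odd and let $L$ be a link with an effective
$n$-colouring. Then some diagram of $L$ has an effective $n$-colouring
with all colours in
\[
S_n=\{0\}\cup\big\{\lceil n/2\rceil,\lceil n/4\rceil,
\lceil n/8\rceil,\dots,1\big\},
\]
in which each crossing is monochromatic or has its type in $P_n$.
\end{theorem}

The set $S_n$ has $\lfloor\log_2n\rfloor+2$ elements, so
Theorem~\ref{t:knots} follows from Theorem~\ref{t:main} and the lower
bound, which we recover in Corollary~\ref{c:lower}. The proof of
Theorem~\ref{t:main} is constructive and occupies \S\ref{s:main}.

\section{Definitions}\label{s:def}

Throughout, $n\ge3$ is odd and $k=\lceil\log_2n\rceil$, so that
$2^{k-1}<n<2^k$. Links are unoriented. For $b\in\Z_n$ we write $\rho_b$
for the reflection $y\mapsto2b-y$.

An {\em $n$-colouring} of a link diagram gives each arc a {\em colour}
in $\Z_n$, so that a strand of colour $a$ which passes under a strand of
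colour $b$ emerges with colour $c=\rho_b(a)$. The set of colours used is
the {\em palette}. A colouring is {\em effective} if the differences
between its colours generate $\Z_n$. For prime $n$ this just says that
it is not constant. A link is {\em $p$-colourable} if it has a diagram
with an effective $p$-colouring. Any map $y\mapsto uy+v$, with $u$ a
unit, sends effective colourings to effective colourings.

Since $n$ is odd, the colours $a,b,c$ at a crossing are either all equal
or all different. In the first case the crossing is {\em
monochromatic}. In the second case it has {\em type} $(a,b,c)$, and we
regard $(c,b,a)$ as the same type. The {\em span} of a crossing is the
integer $d$ with $0\le d<n/2$ and $\{a,c\}=\{b-d,b+d\}$.

The operation $a\star b=2b-a$ makes $\Z_n$ a quasigroup. Hence the
triples that occur as types in a coloured diagram, taken in both orders,
form a {\em partial latin square} (PLS) inside its table.

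\subsection{Fingers and ribbons}\label{ss:moves}

We use two ways of changing a coloured diagram without changing the
link.

Let $F$ be a closed disc in the plane. Suppose that its boundary
contains a short piece of a strand of colour $b$, is otherwise
transverse to the diagram, and avoids all crossings. Replace the short
piece by the rest of $\partial F$, drawn over everything that it meets,
and apply $\rho_b$ to all colours inside $F$. The result is a coloured
diagram of the same link. We call this {\em pulling a finger across
$F$}. If $F$ is a thin neighbourhood of a path that avoids the
crossings, then no colour is lost from the palette.

A {\em ribbon} is a thin rectangle whose long sides, called its {\em
edges}, are pieces of strands, and which does not otherwise meet the
diagram. We may push the middle of a ribbon sideways along a path,
keeping the two edges parallel. One edge then {\em leads} and the other
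{\em trails}. We may also insert $j$ half twists into a ribbon, followed
by $j$ opposite half twists. A half twist of the appropriate sign
changes the ordered pair of colours on the edges by
\begin{equation}\label{e:twist}
(c,\,c+\varepsilon)\mapsto(c+\varepsilon,\,c+2\varepsilon).
\end{equation}
We always work on a short part of a ribbon, so that the rest remains
available for later use.

\section{Embeddings}\label{s:embed}

Let $P$ be the PLS of a coloured diagram with palette $X$, and fix
$z\in X$. Following \cite{CW}, we take a commuting indeterminate
$\bar a$ for each $a\in X$ and define the abelian group
\[
\A_P^*=\big\langle\,\bar a\ (a\in X)\ \big|\ \bar z=0,\
\bar a+\bar c=2\bar b\ \text{ for }(a,b,c)\in P\,\big\rangle.
\]
The same construction can be applied to the diagram $D$ itself, with one
generator for each arc, one relation for each crossing, and one arc set
to zero. It is standard that the resulting group $\A_D^*$ is the first
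homology group of the double branched cover of the link $L$ (see
\cite{Prz}). In particular, it is finite when $\det L\ne0$, as is the
case for every knot.

\begin{lemma}\label{l:order}
Suppose that $\det L\ne0$ and that a diagram of $L$ has an effective
$n$-colouring with $m+1$ colours and PLS $P$. Then $P$ has at least $m$
types, $\A_P^*$ maps onto $\Z_n$, and $|\A_P^*|\le2^m$.
\end{lemma}

\begin{proof}
Let $z$ be the colour of the arc that is set to zero. Sending each arc
to the generator for its colour maps $\A_D^*$ onto $\A_P^*$, so $\A_P^*$
is finite. The homomorphism $\bar a\mapsto a-z$ maps $\A_P^*$ onto
$\Z_n$, because the colouring is effective.

Form the presentation matrix of $\A_P^*$, with a row for each type and a
column for each colour other than $z$. It has rank $m$, since the group
is finite. So there are $m$ types whose rows form a non-singular matrix
$M$, and $|\A_P^*|$ divides $\det M$. Each row of $M$ is a sum
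$(\bar b-\bar a)+(\bar b-\bar c)$. By linearity in the rows, $\det M$ is
a sum of $2^m$ minors of incidence matrices of directed graphs. Each
such minor is $0$ or $\pm1$.
\end{proof}

\begin{corollary}\label{c:lower}
If $\det L\ne0$, then every effective $n$-colouring of a diagram of $L$
has at least $k+1$ colours and at least $k$ types. If it has exactly
$k+1$ colours, then $\A_P^*\cong\Z_n$.
\end{corollary}

\begin{proof}
Lemma~\ref{l:order} gives $n\le2^m$, so $m\ge k$. If $m=k$, then
$|\A_P^*|$ is a multiple of $n$ which is at most $2^k<2n$.
\end{proof}

The bound on the number of colours is that of \cite{NNS1,IM1}, where it
is also proved by estimating a determinant. In the language of
\cite{CW}, the last assertion says that a colouring which meets the
bound is the canonical embedding of its PLS. We therefore look for $k$
types on $k+1$ colours which present $\Z_n$.

\begin{definition}\label{d:Pn}
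Let $x_i=\lceil n/2^{k-i}\rceil$ for $0\le i\le k$, and let
$e_i=2x_i-x_{i+1}$ for $0\le i<k$. Then $P_n$ consists of the types
\[
\tau_i=(e_i,\,x_i,\,x_{i+1})\qquad(0\le i<k),
\]
with entries read modulo $n$.
\end{definition}

Since $x_i=\lceil x_{i+1}/2\rceil$, each $e_i$ is $0$ or $1$. Also
$x_0=1$, $x_1=2$ and $x_0<x_1<\dots<x_k=n$. So $P_n$ uses precisely the
$k+1$ colours in $S_n$. We write $h=x_{k-1}=(n+1)/2$, and note that
\begin{equation}\label{e:ends}
\tau_0=(0,1,2),\qquad\tau_{k-1}=(1,h,0),\qquad\rho_h(y)=1-y.
\end{equation}
If we set $\bar0=0$, then the relations $\tau_0,\dots,\tau_{k-2}$ say
that $\bar x_i=x_i\bar1$, and $\tau_{k-1}$ then says that $n\bar1=0$.
Thus $P_n$ does present $\Z_n$.

\begin{example}\label{eg:11}
For $n=11$ the palette is $\{0,1,2,3,6\}$. The types, and the
presentation matrix with columns indexed by $1,2,3,6$, are
\[
\begin{array}{c}(0,1,2)\\(1,2,3)\\(0,3,6)\\(1,6,0)\end{array}
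\qquad\qquad
\begin{pmatrix}2&-1&0&0\\-1&2&-1&0\\0&0&2&-1\\-1&0&0&2\end{pmatrix}.
\]
The determinant is $11$. For the first prime not covered by the work
cited in \S\ref{s:intro}, we get $S_{23}=\{0,1,2,3,6,12\}$.
\end{example}

\subsection{Drawing the presentation}\label{ss:tangle}

We next repeat the above elimination of generators without letting them
commute, and draw the result in the plane, in the manner of a dual van
Kampen diagram. Define words in the letters $0$ and $1$ by
\[
w_0=1,\qquad w_{i+1}=w_i\,e_i\,w_i,
\]
and put $w=w_{k-1}$. The length of $w$ is $N=2^k-1$. A {\em run} is a
maximal block of equal letters. In Example~\ref{eg:11} we have
$w=101110101011101$, which has $11$ runs.

\begin{lemma}\label{l:runs}
The word $w$ has exactly $n$ runs, all of odd length. The $j$-th run
consists of ones if $j$ is odd and of zeros if $j$ is even.
\end{lemma}

\begin{proof}
Each $w_i$ begins and ends with $1$. We claim that it has $2x_i-1$ runs,
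all of odd length. This is true for $i=0$. If $e_i=0$, then the middle
letter of $w_{i+1}$ is a run by itself, and there are
$4x_i-1=2x_{i+1}-1$ runs. If $e_i=1$, then it merges with two runs of
odd length to form a run of odd length, and there are
$4x_i-3=2x_{i+1}-1$ runs. Finally, $2x_{k-1}-1=n$.
\end{proof}

\begin{lemma}\label{l:tangle}
There is a tangle diagram $R$, coloured from $S_n$, with one upper end
and $N$ lower ends, such that:
\begin{itemize}
\item[(i)] the upper end has colour $h$, and the colours of the lower
ends spell $w$;
\item[(ii)] every crossing has its type in $P_n$, and the underlying
plane graph is a tree;
\item[(iii)] each strand can be given an integer rank so that, at every
crossing, the upper strand has strictly smaller rank than the lower one.
\end{itemize}
\end{lemma}

\begin{proof}
We build tangles $R_i$ whose upper end has colour $x_i$ and belongs to a
strand of rank $i$, and whose lower ends spell $w_i$. Let $R_0$ be a
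single vertical strand. To form $R_{i+1}$, place two copies of $R_i$
side by side and join their upper ends by a cap. This creates one strand
of rank $i$. Now add a strand of rank $i+1$, which starts at the top
with colour $x_{i+1}$, passes under the cap, and runs down between the
two copies; see Figure~\ref{f:moves}(a). It emerges with colour
$2x_i-x_{i+1}=e_i$, and the new crossing has type $\tau_i$. Take
$R=R_{k-1}$.
\end{proof}

\begin{figure}[h]
\centering
\begin{tikzpicture}[thick,over/.style={preaction={draw=white,line width=6pt}}]
\node at (-2.6,1.5) {(a)};
\draw (0,1.6)--(0,-1.3);
\draw[over] (-1.2,-0.2)--(-1.2,0) arc (180:0:1.2 and 0.7)--(1.2,-0.2);
\draw (-1.9,-0.9) rectangle (-0.5,-0.2);
\draw (0.5,-0.9) rectangle (1.9,-0.2);
\foreach \x in {-1.7,-1.2,-0.7,0.7,1.2,1.7} \draw (\x,-0.9)--(\x,-1.3);
\node at (-1.2,-0.55) {$R_i$};
\node at (1.2,-0.55) {$R_i$};
\node[right] at (0,1.4) {$x_{i+1}$};
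\node at (1.25,0.65) {$x_i$};
\node[below] at (-1.2,-1.3) {$w_i$};
\node[below] at (0,-1.3) {$e_i$};
\node[below] at (1.2,-1.3) {$w_i$};
\begin{scope}[xshift=6.3cm]
\node at (-2.8,1.5) {(b)};
\draw (-2.2,0)--(2.2,0);
\draw[over] (143:2)--(150:1) arc (150:480:1)--(127:2);
\draw[over] (0,-1.6)--(0,1.6);
\node[right] at (0,1.45) {$b$};
\node[above] at (-1.8,0) {$b+d$};
\node[above] at (1.8,0) {$b-d$};
\node at (-1.25,-1) {$b+1$};
\node at (1.25,-1) {$b-1$};
\end{scope}
\end{tikzpicture}
\caption{\label{f:moves}(a) The tangle $R_{i+1}$. (b) Reducing the span
of a crossing.}
\end{figure}

We number the lower ends of $R$ as $1,\dots,N$ from left to right, and
write $\nu(m)$ for the rank of the strand containing end $m$.

\section{The main results}\label{s:main}

In this section $L$ is a fixed link with an effective $n$-colouring. The
proof of Theorem~\ref{t:main} has four steps. First we make every span
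at most $1$. Then we lay an unlink over the diagram, so that nearly all
colours become $0$ or $1$. Next we absorb the unlink into $L$. One
unwanted type remains, and a single finger removes it.

The first step is a modular version of the reduction to simple colourings
used for integer colourings in \cite{IM2,Mat,ZJD}.

\begin{lemma}\label{l:simple}
There is a connected coloured diagram of $L$ in which every crossing has
span at most $1$, some crossing has span $1$, and the colour $0$ occurs.
\end{lemma}

\begin{proof}
Start with an effective colouring, and make the diagram connected by
pulling thin fingers. If $a$ and $b$ are in the palette, then pulling a
thin finger of colour $b$ over a strand of colour $a$ adds $\rho_b(a)$
to it. So we may assume that the palette $X$ is closed under $\star$.
Then $X$ is invariant under $\rho_b\rho_a$, which is translation by
$2(b-a)$, for all $a,b\in X$. As $n$ is odd and the colouring is
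effective, $X=\Z_n$. Pull a finger of colour $1$ until it lies beside a
strand of colour $0$. We now have a ribbon with colours $0$ and $1$.

We claim that a strand of any prescribed colour can be brought to any
point of the plane off the diagram, without altering the existing
crossings and creating only crossings of span at most $1$. Push the
ribbon along a path to that point. Its leading and trailing colours have
the form $(c,c+\varepsilon)$ with $\varepsilon=\pm1$. By
\eqref{e:twist}, we can reset $c$ at the tip to any value, by inserting
opposite twists on the two sides of the tip. These twists have span $1$.
Whenever the path meets a strand, of colour $y$ say, we reset $c$ to $y$
and push the ribbon over the strand. That strand then has the successive
colours $y,y,y+2\varepsilon,y,y$, and the four new crossings have spans
$0,1,1,0$. On arrival we reset $c$ once more. This proves the claim.

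Suppose that the largest span is $d\ge2$, and take a crossing of type
$(b+d,b,b-d)$. Bring a strand of colour $b+1$ into a corner of this
crossing, next to the arc of colour $b+d$. Slide it between the upper
and lower strands until it surrounds the crossing, as in
Figure~\ref{f:moves}(b). The colours along the lower strand become
\[
b+d,\quad b+2-d,\quad b-2+d,\quad b-d,
\]
and its three crossings have spans $d-1$, $d-2$ and $d-1$. The other two
new crossings have span $1$. We have removed one crossing of span $d$
and added only crossings of smaller span, so repeating this process
makes all spans at most $1$. The diagram stays connected, and part of
the original ribbon survives. A pair of opposite half twists in that
part supplies a crossing of span $1$.
\end{proof}

A coloured diagram is {\em boxed} if it comes with finitely many
disjoint closed discs, called {\em boxes}, such that only the colours
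$0$ and $1$ occur outside their interiors, and each box is declared to
be of one of two kinds.
\begin{itemize}
\item In a {\em good} box, all colours lie in $S_n$ and every crossing
is monochromatic or has its type in $P_n$.
\item In a {\em bad} box, all colours lie in $\{-1,0,1\}$ and every
crossing is monochromatic or has type $(-1,0,1)$.
\end{itemize}
Crossings outside the boxes are necessarily monochromatic.

One good box will be important. Take a horizontal strand, with a copy of
$R$ on one side and the planar reflection of that copy on the other. The
reflection keeps the colours, the choice of upper strand at each
crossing, and the numbers of the ends. Join the two ends of colour $h$
by a segment passing over the horizontal strand. Colour the horizontal
strand $0$ on one side of this segment and $1$ on the other, in either
order. By \eqref{e:ends}, the new crossing has type $\tau_{k-1}$. We
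call this tangle a {\em gate}.

\begin{lemma}\label{l:fold}
There is a boxed diagram of a link $L\cup T_1\cup\dots\cup T_r$ such
that:
\begin{itemize}
\item[(i)] each $T_i$ is drawn as a simple closed curve, which is the
upper strand wherever it crosses $L$ or any $T_{i'}$ with $i'>i$;
\item[(ii)] no $T_i$ lies entirely within the boxes;
\item[(iii)] outside the boxes there is a ribbon whose edges belong to
$L$ and have colours $0$ and $1$;
\item[(iv)] one of the boxes is a gate.
\end{itemize}
\end{lemma}

\begin{proof}
Let $D$ be the diagram from Lemma~\ref{l:simple}. By a {\em segment} of
$D$ we mean the part of a strand between two consecutive crossings. For
$1\le m\le N$, a {\em wall} with number $m$ is a short strand laid
across a segment and passing over it. Its colour is the $m$-th letter of
$w$, and both of its ends receive the number $m$. We will place walls
and gates on $D$, recolour $D$, and then join up the loose ends.

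\smallskip\noindent{\em Levels.}
Each piece of $D$ between walls and gates will have a {\em level} in
$\{0,\dots,N\}$. The four pieces at a crossing of $D$ will have equal
levels. A wall with number $m$ will separate levels $m-1$ and $m$. A
gate will have a segment of $D$ as its horizontal strand and will
separate levels $0$ and $N$, with its ends numbered in increasing order
from the side of level $0$.

We recolour a piece of level $\ell$ by applying to its colour, in order,
the reflections $\rho_e$ for the first $\ell$ letters $e$ of $w$. The
colouring rule then holds under each wall. It still holds at the
crossings of $D$, because reflections preserve it. For $0\le j\le n$,
say that a piece is in {\em state} $j$ if its level is the total length
of the first $j$ runs of $w$. By Lemma~\ref{l:runs} and induction on
$j$, a piece in state $j$ with old colour $y$ gets the new colour
\begin{equation}\label{e:g}
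g_j(y)=\begin{cases}
y-j&\text{if $j$ is even},\\
j+1-y&\text{if $j$ is odd}.
\end{cases}
\end{equation}
In particular $g_0$ is the identity and $g_n=\rho_h$, so the rule also
holds at a gate.

Call state $j$ {\em suitable} for $y$ if $y\equiv j$ or $j+1\pmod n$,
which is to say that $g_j(y)\in\{0,1\}$. The suitable states are
\begin{equation}\label{e:suit}
\begin{array}{ll}
n-1,\ n,\ 0&\text{for }y=0,\\
n,\ 0,\ 1&\text{for }y=1,\\
y-1,\ y&\text{for }2\le y\le n-1.
\end{array}
\end{equation}

\smallskip\noindent{\em Crossings.}
Consider a crossing of $D$, and represent its upper colour by
$j\in\{1,\dots,n\}$. Put the four pieces at this crossing in state $j$.
If the span is $0$, this state is suitable for all of them. If the span
is $1$, it is suitable for all but the piece of colour $j-1$. Across
that piece, close to the crossing, lay the walls corresponding to the
$j$-th run of $w$, so that beyond them it is in the suitable state
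$j-1$. Enclose the crossing and these walls in a box, with the ends of
the walls protruding. By \eqref{e:g}, every crossing in the box has type
$(0,1,2)$ if $j$ is odd, and type $(-1,0,1)$ if $j$ is even. So the box
is good or bad, respectively.

The piece of old colour $j+1$ leaves this box next to a piece of old
colour $j$, and their new colours are $0$ and $1$ in some order. Since
$D$ has a crossing of span $1$, we obtain the ribbon in (iii) just
outside such a box.

\smallskip\noindent{\em Segments.}
Each segment, of old colour $y$ say, now has a suitable state near each
end. We pass from one to the other by steps between neighbouring entries
of the relevant list in \eqref{e:suit}. A step between states $j-1$ and
$j$ occurs only when $y\equiv j$. We make it with the walls of the
$j$-th run. These have colour $g_j(j)$, so the crossings created are
monochromatic. A step between states $n$ and $0$ occurs only when
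$y\in\{0,1\}$. We make it with a gate, in a box of its own. On one
segment of colour $0$ we include the step between $n$ and $0$, going
there and back if necessary. This gives (iv).

\smallskip\noindent{\em Loose ends.}
Since $D$ is connected, its regions on the sphere are discs. Travel
around the boundary of one region, skirting the boxes, and list the
numbers of the loose ends met. Interpret the number $m$ as a step
between $m-1$ and $m$. By the rules for levels, the list describes a
closed walk on the path $0,1,\dots,N$. If this walk is not empty then,
at its highest point, it takes the same step twice in succession. Join
the two corresponding ends by an arc in the region, delete them from the
list, and repeat. In this way all loose ends are joined in pairs, by
disjoint arcs which avoid the boxes and the ribbon. Paired ends have
equal numbers, and hence equal colours, which are $0$ or $1$.

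The new strands now form closed curves $T_1,\dots,T_r$ lying over $D$,
and the diagram is boxed. Each $T_i$ contains a joining arc, which gives
(ii). Assign rank $\nu(m)$ to each wall and joining arc with number $m$.
This agrees with the ranks in every copy of $R$, and the two strands
joined at the centre of a gate have equal ranks. So the rank is constant
along each $T_i$. The curves $T_i$ cross themselves or each other only
inside copies of $R$. By Lemma~\ref{l:tangle}(iii), none of them crosses
itself, and (i) holds once they are listed in non-decreasing order of
rank.
\end{proof}

\begin{lemma}\label{l:absorb}
There is a boxed diagram of $L$ in which one of the boxes is a gate.
\end{lemma}

\begin{proof}
Start with the diagram from Lemma~\ref{l:fold}. For each $i$ in turn, we
push part of the ribbon towards a point of $T_i$ outside the boxes. The
complement of the boxes is connected, so we can use a path which avoids
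all boxes and crossings.

Suppose that the path meets a strand, of colour $e\in\{0,1\}$. We push
the ribbon {\em under} it. At the tip, the edge of colour $e$ keeps its
colour and the other edge acquires the colour $\rho_e(1-e)$. On the two
sides of the tip we insert opposite half twists, in both of which the
edge of colour $e$ is uppermost. The edges at the tip then have colours
$0$ and $1$ again. Enclose the six new crossings in a box from which the
tip protrudes. Each of them is monochromatic or has type
$(1-e,e,\rho_e(1-e))$. So the box is good if $e=1$ and bad if $e=0$.

Eventually the tip lies beside a piece of $T_i$, of colour $e$ say. If
the edge of colour $e$ is trailing, we push it over the leading edge.
This creates two crossings of type $(1-e,e,\rho_e(1-e))$, which we also
box. There is now a short path $\gamma_i$ from $T_i$ to $L$, with both
ends on strands of colour $e$, whose interior misses the diagram.
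Enclose $\gamma_i$ in a small good box, so that later paths avoid it.

These moves only change $L$ by an isotopy beneath the curves $T_i$, so
property (i) of Lemma~\ref{l:fold} still holds. For each $i$, now delete
a short piece of strand at each end of $\gamma_i$, and reconnect by two
parallel copies of $\gamma_i$ with the same colour as those pieces. We
obtain a boxed diagram, containing a gate, of some link $L'$.

It remains to show that $L'$ is isotopic to $L$. By (i), we may place
$L$ below height $0$ and each $T_i$ in the horizontal plane at height
$r+1-i$, where it bounds a disc $\Delta_i$. Then $L'$ is obtained by
surgery along disjoint bands $B_i$, where $B_i$ projects to a
neighbourhood of $\gamma_i$ and descends strictly from $T_i$ to $L$. The
disc $\Delta_1$ lies higher than $L$ and higher than $T_i$ and $B_i$ for
all $i>1$. So $\Delta_1\cup B_1$ is an embedded disc whose interior
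misses $L'$. An isotopy across it removes $T_1$ and $B_1$, and restores
the deleted piece of $L$. The same argument now applies to $T_2$, then
to $T_3$, and so on, until only $L$ is left.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Take the diagram from Lemma~\ref{l:absorb} and choose a gate. Its
underlying graph is a tree, so a thin strip can be led from the central
arc of colour $h$ to the boundary of the box without meeting any other
strand. Join this strip by thin corridors to a small neighbourhood of
each bad box. We obtain a disc $F$ which contains every bad box, and
which meets the good boxes only in the initial strip.

Pull a finger of colour $h$ across $F$. The strands that pass under
$\partial F$ have colour $0$ or $1$, so by \eqref{e:ends} every new
crossing has type $\tau_{k-1}$. Inside $F$, each colour $y$ becomes
$1-y$. This interchanges $0$ and $1$, replaces $-1$ by $2$, and turns
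the type $(-1,0,1)$ into $\tau_0$. Monochromatic crossings stay
monochromatic, and the crossings in good boxes are unchanged. Hence all
colours lie in $S_n$ and all types lie in $P_n$. The colouring is
effective, because both $0$ and $1$ occur in the gate.
\end{proof}

Together with Corollary~\ref{c:lower}, this gives the following result,
of which Theorem~\ref{t:knots} is a special case.

\begin{corollary}\label{c:exact}
Let $n\ge3$ be odd, and let $L$ be a link with non-zero determinant and
an effective $n$-colouring. Among the effective $n$-colourings of
diagrams of $L$, the least number of colours is
$\lfloor\log_2n\rfloor+2$ and the least number of types is
$\lfloor\log_2n\rfloor+1$. One colouring attains both minima.
\end{corollary}

\section{Links with zero determinant}\label{s:zero}

The hypothesis on the determinant in Corollary~\ref{c:exact} cannot be
dropped, since without it $\A_P^*$ may be infinite. Matsudo \cite{Mat}
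and Zhang, Jin and Deng \cite{ZJD} proved that every non-split link with
determinant zero has a diagram with a colouring by integers that uses
exactly four colours. This lets us complete the picture for prime
moduli. Only the last case below is new.

\begin{corollary}\label{c:links}
If $p$ is an odd prime and $L$ is a $p$-colourable link, then
\[
C_p(L)=\begin{cases}
2&\text{if $L$ is split},\\
\min(p,4)&\text{if $L$ is non-split and $\det L=0$},\\
\lfloor\log_2p\rfloor+2&\text{if $\det L\ne0$}.
\end{cases}
\]
\end{corollary}

\begin{proof}
The first case is clear and the third is Corollary~\ref{c:exact}. In the
second case, take a colouring by four integers. Translate it so that one
colour is $0$, divide by the greatest common divisor of the colours, and
reduce modulo $p$. The result is not constant, so $C_p(L)\le\min(p,4)$.

Conversely, every diagram of $L$ is connected, so a non-constant
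colouring has a crossing with three colours. We may assume that they are
$-1,0,1$. If $p\ge5$ and no other colour occurs, then $(-1,0,1)$ is the
only possible type. The arcs of colour $0$ then form whole components,
which pass over all the other components. This is impossible, since $L$
is not split.
\end{proof}

\section{Closing remarks}

The crossings of a coloured diagram form a partial latin square, and the
order of the group that it presents bounds the size of the palette from
below (Lemma~\ref{l:order}). We have shown that one square presentation
of $\Z_n$, obtained by repeated halving, can be imposed on every link
with an effective $n$-colouring (Theorem~\ref{t:main}). In particular,
$C_p$ takes the same value on all $p$-colourable knots.

Our construction suggests several questions.
\begin{itemize}
\item[Q1] Which other palettes of size $\lfloor\log_2p\rfloor+2$ serve
for all $p$-colourable knots? Corollary~\ref{c:lower} gives a necessary
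condition in terms of $\A_P^*$.

\item[Q2] We made no attempt to economise on crossings. How many are
needed in a diagram of $K$ with $C_p(K)$ colours, in terms of $p$ and
the crossing number of $K$?

\item[Q3] What is the analogue of Corollary~\ref{c:exact} for even $n$?
In that case no reflection $\rho_b$ interchanges $0$ and $1$, so gates
are not available.

\item[Q4] For colourings by a non-cyclic abelian group of odd order, how
does the least number of colours depend on the knot?
\end{itemize}

\end{document}
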